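\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\supp}{supp}

\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title{An elementary proof of the transference of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Todorov and Turowska identified the compact operators in the masa-bimodule generated by the annihilator of an ideal of the Fourier algebra $A(G)$, and deduced that uniqueness transfers between ideals and bimodules. We give a short, self-contained proof, valid for every locally compact group $G$, whose main step is one application of the Stone--Weierstrass theorem. The annihilator formula of Anoussis, Katavolos and Todorov, on which the original proof depends, is obtained as a by-product.
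\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

A closed subset of the circle is a set of uniqueness when it supports no non-zero pseudofunction. On a general locally compact group $G$, the part of the pseudofunctions is played by the reduced C*-algebra $C_r^*(G)$, as in the work of M. Bo\.{z}ejko \cite{boz}. For the masa-bimodules studied since W. B. Arveson's paper \cite{arv}, it is played by the algebra $\cl K$ of compact operators. V. S. Shulman, I. G. Todorov and L. Turowska \cite{stt} connected the two settings for closed subsets of $G$. Todorov and Turowska then treated all closed ideals $J$ of $A(G)$, for second countable $G$, by proving that
\begin{equation}\label{eq_main}
\Bim(J^{\perp})\cap \cl K = \Bim_0(J^{\perp}\cap C_r^*(G))
\end{equation}
\cite[Theorem 3.4]{tt}. Here $\Bim$ and $\Bim_0$ denote generated bimodules, closed in the weak* and the norm topology respectively; the definitions are in Section \ref{s_prel}.

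The proof in \cite{tt} invokes the formula $\Sat(J)^{\perp}=\Bim(J^{\perp})$ of M. Anoussis, A. Katavolos and I. G. Todorov \cite{akt}. It then expands a trace class functional by means of the irreducible representations of $G$, a technique of J. Ludwig and L. Turowska \cite{lt}, and controls the resulting Schur multipliers through five further lemmas from \cite{akt}. D. Andreou \cite{and} has since given a less technical proof of the annihilator formula, as an application of a duality theory for crossed products of dual operator spaces.

In this note we prove (\ref{eq_main}) with none of these tools. Averaging a compact operator $T\in\Bim(J^\perp)$ over all right translations, after a cut-off, produces elements of $J^{\perp}\cap C_r^*(G)$. Averaging it over the translations near the identity, with a weight $f$, nearly reproduces $T$. Since $f(s^{-1}t)$ can be approximated uniformly, for $s$ in a compact set, by sums of products $c(s)d(t)$, averages of the second kind lie in the bimodule generated by those of the first kind.

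The averaging maps are not new. They are special cases of the maps $E_{\varphi}$ of \cite{stt}, and their properties in Lemma \ref{l_maps} are known from \cite{stt} and \cite{tt}; we reprove them in a few lines. They are also slices of the canonical coaction on $\cl B(L^2(G))$, which is used in \cite{and}. The idea of recovering an operator from products of its averages with functions on the group is familiar from Landstad duality \cite{lan, qui}. Our contribution is the direct argument of Lemma \ref{l_rec}, which takes the place of both the annihilator formula and the representation theory.

Section \ref{s_prel} fixes notation. In Section \ref{s_tr} we prove (\ref{eq_main}) and derive the transference of uniqueness and the annihilator formula. In Section \ref{s_pres} we add short proofs that uniqueness is preserved by intersections and by tensor products of ideals. References to \cite{tt} are to its 2016 arXiv version.

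\section{Preliminaries}\label{s_prel}

Let $G$ be a locally compact group, with left Haar measure $ds$ and modular function $\Delta$. No countability assumption is made. Put $H=L^2(G)$, and let $\cl K\subseteq\cl B(H)$ be the compact operators. We write $M_a$ for the operator of multiplication by $a\in L^{\infty}(G)$, and $L_c^{\infty}(G)$ for the compactly supported elements of $L^\infty(G)$. For $\cl Y\subseteq \cl B(H)$, set
\begin{align*}
\Bim(\cl Y) &= \overline{\rm span}^{\,w^*}\{M_bYM_a : Y\in \cl Y,\ a,b\in L^{\infty}(G)\},\\
\Bim_0(\cl Y) &= \overline{\rm span}^{\,\|\cdot\|}\{M_bYM_a : Y\in \cl Y,\ a,b\in L_c^{\infty}(G)\}.
\end{align*}

Translations are denoted by
$$(\lambda_x\xi)(s)=\xi(x^{-1}s), \qquad (R_r\xi)(s)=\xi(sr), \qquad \xi\in H.$$
The map $r\mapsto R_r^*=\Delta(r)^{-1}R_{r^{-1}}$ is strongly continuous and locally bounded, as is $r\mapsto R_r$. For $f\in L^1(G)$, let $\lambda(f)=\int f(x)\lambda_x\,dx$. The norm closure of $\lambda(L^1(G))$ is $C_r^*(G)$, and the weak* closed span of $\{\lambda_x : x\in G\}$ is $\vn(G)$.

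By \cite{eym}, the functions $u(x)=(\lambda_x\xi,\eta)$, with $\xi,\eta\in H$, form a Banach algebra $A(G)$ under pointwise multiplication, whose dual is $\vn(G)$ under the pairing $\langle S,u\rangle=(S\xi,\eta)$. For $u\in A(G)$, the formula $\langle u\cdot S,v\rangle=\langle S,uv\rangle$ defines a weak* continuous map $S\mapsto u\cdot S$ on $\vn(G)$, with
$$u\cdot\lambda_x=u(x)\lambda_x, \qquad u\cdot\lambda(f)=\lambda(uf).$$
This map preserves $C_r^*(G)$, and it preserves the annihilator $J^{\perp}\subseteq\vn(G)$ of any ideal $J\subseteq A(G)$.

Finally, if a bounded net $(A_i)\subseteq \cl B(H)$ converges strongly to $I$, then
\begin{equation}\label{eq_cpt}
\|A_iTA_i^*-T\|\to 0, \qquad T\in\cl K.
\end{equation}
This is clear when $T$ has rank one, and follows in general by approximation.

\section{Transference}\label{s_tr}

We use the terminology of \cite{tt}.

\begin{definition}
A closed ideal $J\subseteq A(G)$ is an \emph{ideal of uniqueness} if $J^{\perp}\cap C_r^*(G)=\{0\}$. A weak* closed $L^\infty(G)$-bimodule $\cl U\subseteq\cl B(H)$ is a \emph{bimodule of uniqueness} if $\cl U\cap\cl K=\{0\}$. Otherwise the ideal, or the bimodule, is said to be \emph{of multiplicity}.
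\end{definition}

For $a\in L_c^{\infty}(G)$, define $V_a : H\to H\otimes H=L^2(G\times G)$ by
$$(V_a\xi)(s,r)=a(s)\xi(sr).$$
Integrating first in $r$ gives $(V_a\xi,V_b\eta)=(a,b)(\xi,\eta)$; in particular, $\|V_a\|=\|a\|_2$. Thus, for $a,b\in L_c^\infty(G)$,
$$E_{a,b}(T)=V_b^*(T\otimes I)V_a$$
defines a bounded weak* continuous map on $\cl B(H)$. Since $(V_a\xi)(\cdot,r)=M_aR_r\xi$, integrating first in $s$ gives
\begin{equation}\label{eq_int}
\bigl(V_b^*(T\otimes M_f)V_a\xi,\eta\bigr)=\int_G f(r)\,(TM_aR_r\xi,M_bR_r\eta)\,dr
\end{equation}
for every bounded continuous function $f$ on $G$.

\begin{lemma}\label{l_maps}
Let $a,b\in L_c^{\infty}(G)$ and let $J\subseteq A(G)$ be a closed ideal. Then

(i) \ $E_{a,b}(\Bim(J^{\perp}))\subseteq J^{\perp}$;

(ii) $E_{a,b}(\cl K)\subseteq C_r^*(G)$.
\end{lemma}

\begin{proof}
(i) Put $u_{a,b}(x)=(\lambda_xa,b)$. From $(\lambda_x\otimes I)V_a=V_{\lambda_xa}\lambda_x$ we get $E_{a,b}(\lambda_x)=u_{a,b}(x)\lambda_x$. By weak* continuity, $E_{a,b}(S)=u_{a,b}\cdot S$ for all $S\in\vn(G)$. Since $(M_c\otimes I)V_a=V_{ca}$, we have
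$$E_{a,b}(M_d^*SM_c)=E_{ca,db}(S)=u_{ca,db}\cdot S\in J^{\perp}$$
whenever $S\in J^{\perp}$ and $c,d\in L^{\infty}(G)$. Now take weak* closed spans.

(ii) It is enough to treat a rank one operator $T=(\,\cdot\,,g)h$. For almost all $r$,
$$(M_aR_r\xi,g)=\int_G a(s)\overline{g(s)}\xi(sr)\,ds=(\lambda(\bar ag)^*\xi)(r).$$
Hence (\ref{eq_int}), with $f=1$, reads
$(E_{a,b}(T)\xi,\eta)=(\lambda(\bar ag)^*\xi,\lambda(\bar bh)^*\eta)$. So $E_{a,b}(T)=\lambda(\bar bh)\lambda(\bar ag)^*\in C_r^*(G)$.
\end{proof}

The next lemma recovers an operator from its averages.

\begin{lemma}\label{l_rec}
Let $T\in\cl K$ and $\cl Y=\{E_{a,b}(T) : a,b\in L_c^{\infty}(G)\}$. Then $T\in\Bim_0(\cl Y)$.
\end{lemma}

\begin{proof}
Fix a compact set $K\subseteq G$, and write $a=\chi_K$ and $P=M_a$. For $f\in C_c(G)$ with $f\geq0$ and $\int f=1$, put
$$T_f=V_a^*(T\otimes M_f)V_a.$$

The function $(s,t)\mapsto f(s^{-1}t)$ belongs to $C_c(K\times G)$. Given $\varepsilon>0$, the Stone--Weierstrass theorem provides finitely many $c_i\in C(K)$ and $d_i\in C_c(G)$ such that, on writing $t=sr$,
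$$\Bigl|f(r)-\sum_i c_i(s)d_i(sr)\Bigr|\leq\varepsilon, \qquad s\in K,\ r\in G.$$
Extend each $c_i$ by zero. Multiplying by $|a(s)\xi(sr)|$ and taking $L^2$-norms, we find that
$$\Bigl\|(I\otimes M_f)V_a-\sum_i V_{c_i}M_{d_i}\Bigr\|\leq\varepsilon\|a\|_2.$$
Composing on the left with $PV_a^*(T\otimes I)$ yields
$$\Bigl\|PT_f-\sum_i PE_{c_i,a}(T)M_{d_i}\Bigr\|\leq\varepsilon\|a\|_2^2\|T\|.$$
Therefore $PT_f\in\Bim_0(\cl Y)$.

On the other hand, (\ref{eq_int}) says that
$$T_f=\int_G f(r)\,R_r^*PTPR_r\,dr.$$
By (\ref{eq_cpt}), $R_r^*PTPR_r\to PTP$ in norm as $r\to e$. So $T_f\to PTP$ in norm as $\supp f$ shrinks to $\{e\}$, and hence $PTP\in\Bim_0(\cl Y)$. As $K$ increases through the compact subsets of $G$, we have $P\to I$ strongly, so that $PTP\to T$ in norm by (\ref{eq_cpt}).
\end{proof}

\begin{theorem}\label{th_main}
For every locally compact group $G$ and every closed ideal $J$ of $A(G)$,
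$$\Bim(J^{\perp})\cap\cl K=\Bim_0(J^{\perp}\cap C_r^*(G)).$$
\end{theorem}

\begin{proof}
Let $T\in\Bim(J^{\perp})\cap\cl K$. By Lemma \ref{l_maps}, every $E_{a,b}(T)$ lies in $J^{\perp}\cap C_r^*(G)$. By Lemma \ref{l_rec}, $T\in\Bim_0(J^{\perp}\cap C_r^*(G))$.

Conversely, let $a,b\in L_c^{\infty}(G)$. For $f\in C_c(G)$, the operator $M_b\lambda(f)M_a$ has the bounded, compactly supported kernel $b(t)f(ts^{-1})\Delta(s)^{-1}a(s)$, and so is Hilbert--Schmidt. By density, $M_bC_r^*(G)M_a\subseteq\cl K$. Thus $\Bim_0(J^{\perp}\cap C_r^*(G))$ is contained in $\cl K$, and it is plainly contained in $\Bim(J^{\perp})$.
\end{proof}

Transference \cite[Corollary 3.5]{tt} follows at once.

\begin{corollary}\label{c_trans}
For a closed ideal $J\subseteq A(G)$, these conditions are equivalent:

(i) \ $J$ is an ideal of multiplicity;

(ii) $\Bim(J^{\perp})$ is a bimodule of multiplicity.
\end{corollary}

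\begin{proof}
Any $S\in\cl B(H)$ is the strong limit of the operators $M_{\chi_K}SM_{\chi_K}$, with $K$ compact. Hence, for a subspace $\cl Y$, we have $\Bim_0(\cl Y)=\{0\}$ only if $\cl Y=\{0\}$. Apply Theorem \ref{th_main}.
\end{proof}

The same two lemmas give the annihilator formula \cite[Theorem 3.2]{akt}. Identify the predual of $\cl B(H)$ with the projective tensor product $H\hat\otimes H\subseteq L^2(G\times G)$, by $\langle T,\xi\otimes\bar\eta\rangle=(T\xi,\eta)$. Put $N(u)(s,t)=u(ts^{-1})$. Then $\Sat(J)$ is the closed span in $H\hat\otimes H$ of the functions $N(u)(a\otimes\bar b)$, where $u\in J$ and $a,b\in L_c^{\infty}(G)$.

\begin{corollary}\label{c_akt}
We have $\Sat(J)^{\perp}=\Bim(J^{\perp})$ for every closed ideal $J\subseteq A(G)$.
\end{corollary}

\begin{proof}
Let $T\in\cl B(H)$. Since $\cl K$ is weak* dense in $\cl B(H)$, Lemma \ref{l_maps}(ii) shows that $E_{a,b}(T)\in\vn(G)$. If $u(x)=(\lambda_x\xi,\eta)$, then $u(ts^{-1})=\int\xi(sr)\overline{\eta(tr)}\,dr$, and so
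$$N(u)(a\otimes\bar b)=\int_G (M_aR_r\xi)\otimes\overline{(M_bR_r\eta)}\,dr.$$
This is a Bochner integral in $H\hat\otimes H$: the integrand is continuous, and the integral of its norm is at most $\|V_a\xi\|\|V_b\eta\|$. By (\ref{eq_int}),
$$\langle T,N(u)(a\otimes\bar b)\rangle=\langle E_{a,b}(T),u\rangle.$$
(Thus $E_{a,b}$ is the map $E_{a\otimes \bar b}$ of \cite{stt}.) Consequently, $T\in\Sat(J)^{\perp}$ if and only if every $E_{a,b}(T)$ lies in $J^{\perp}$. By Lemma \ref{l_maps}(i), this holds if $T\in\Bim(J^{\perp})$.

Conversely, suppose that every $E_{a,b}(T)$ lies in $J^\perp$. The proof of Lemma \ref{l_rec} shows, without using compactness, that $PT_f\in\Bim(J^{\perp})$. The limits $T_f\to PTP$ and $PTP\to T$ still hold boundedly in the weak operator topology, hence in the weak* topology. So $T\in\Bim(J^{\perp})$.
\end{proof}

\section{Preservation}\label{s_pres}

The two results of this section need no bimodules.

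\subsection{Intersections}
The assertion about $J_1\cap J_2$ below is \cite[Corollary 4.5]{tt}, where it is deduced from (\ref{eq_main}) and an intersection formula for masa-bimodules.

\begin{theorem}
If $J_1,J_2\subseteq A(G)$ are ideals of uniqueness, then so are $\overline{\rm span}\,J_1J_2$ and the larger ideal $J_1\cap J_2$.
\end{theorem}

\begin{proof}
Let $S\in C_r^*(G)$ annihilate $J_1J_2$. If $v\in J_2$, then $v\cdot S\in J_1^{\perp}\cap C_r^*(G)=\{0\}$, so $S$ annihilates $A(G)J_2$. Hence, if $u\in A(G)$, then $u\cdot S\in J_2^{\perp}\cap C_r^*(G)=\{0\}$, so $S$ annihilates all products of two elements of $A(G)$. The compactly supported elements of $A(G)$ are dense, and each is such a product by regularity \cite{eym}. Thus $S=0$.
\end{proof}

\subsection{Tensor products}
The same reasoning answers the question raised after \cite[Theorem 4.8]{tt}.

\begin{theorem}
If $J_i\subseteq A(G_i)$, $i=1,2$, are ideals of uniqueness, then the closure of $J_1\otimes J_2$ in $A(G_1\times G_2)$ is an ideal of uniqueness.
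\end{theorem}

\begin{proof}
For $S\in C_r^*(G_1\times G_2)$ and $v\in A(G_2)$, the functional $u\mapsto\langle S,u\otimes v\rangle$ is an element $S_v$ of $\vn(G_1)$ of norm at most $\|S\|\|v\|$. It belongs to $C_r^*(G_1)$, since this is clear for the operators $S=\lambda(f_1\otimes f_2)$, whose span is dense.

Suppose that $S$ annihilates $J_1\otimes J_2$. If $v\in J_2$, then $S_v\in J_1^{\perp}\cap C_r^*(G_1)=\{0\}$, so $S$ annihilates $A(G_1)\otimes J_2$. Repeating the argument in the other variable, we see that $S$ annihilates $A(G_1)\otimes A(G_2)$. This space is dense in $A(G_1\times G_2)$, and so $S=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{and}
D. Andreou, \emph{Crossed products of dual operator spaces and a characterization of groups with the approximation property}, arXiv:2004.07169.

\bibitem{akt}
M. Anoussis, A. Katavolos and I. G. Todorov, \emph{Ideals of $A(G)$ and bimodules over maximal abelian selfadjoint algebras}, J. Funct. Anal. 266 (2014), 6473--6500.

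\bibitem{arv}
W. B. Arveson, \emph{Operator algebras and invariant subspaces}, Ann. of Math. (2) 100 (1974), 433--532.

\bibitem{boz}
M. Bo\.{z}ejko, \emph{Sets of uniqueness on noncommutative locally compact groups}, Proc. Amer. Math. Soc. 64 (1977), 93--96.

\bibitem{eym}
P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{lan}
M. B. Landstad, \emph{Duality theory for covariant systems}, Trans. Amer. Math. Soc. 248 (1979), 223--267.

\bibitem{lt}
J. Ludwig and L. Turowska, \emph{On the connection between sets of operator synthesis and sets of spectral synthesis for locally compact groups}, J. Funct. Anal. 233 (2006), 206--227.

\bibitem{qui}
J. C. Quigg, \emph{Landstad duality for C*-coactions}, Math. Scand. 71 (1992), 277--294.

\bibitem{stt}
V. S. Shulman, I. G. Todorov and L. Turowska, \emph{Sets of multiplicity and closable multipliers on group algebras}, J. Funct. Anal. 268 (2015), 1454--1508.

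\bibitem{tt}
I. G. Todorov and L. Turowska, \emph{Transference and preservation of uniqueness}, Israel J. Math. 230 (2019), 1--21; arXiv:1609.03726.

\end{thebibliography}

\end{document}
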